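\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\twr}{\mathrm{twr}}
\newcommand{\de}[1]{\delta_{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Induced paths and the Erd\H os--Hajnal hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mubayi, Suk, and Zhu constructed $5$-uniform hypergraphs on $2^{2^{cn^{1/4}}}$ vertices with no independent set of size $n$ and at most $3$ edges on any $6$ vertices. We give a simpler construction, based on induced paths in a random graph, which has $2^{2^{cn}}$ vertices. This yields a short proof of their theorem that $r_k(k+1,k-1;n)=\twr_{k-2}(n^{\Theta(1)})$ for all $k\ge4$, with the stronger lower bound $\twr_{k-2}(cn)$.
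\end{abstract}

\section{Introduction}

Write $r_k(s,n)$ for the least $N$ such that each red/blue coloring of the $k$-tuples of an $N$-element set has a red clique of size $s$ or a blue clique of size $n$. Let $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. For fixed $s>k\ge 4$, we now know that $r_k(s,n)=\twr_{k-1}(n^{\Theta(1)})$. The upper bound goes back to Erd\H os and Rado \cite{ER}, and the last two cases of the lower bound, $s=k+2$ and $s=k+1$, are due to Mubayi and Suk \cite{MS18} and to Du, Hu, Liu, and Wang \cite{DHLW5}, respectively. In 1972, Erd\H os and Hajnal \cite{EH} proposed a refinement of the case $s=k+1$.

\begin{definition}
For $2\le t\le k+1$ and $n\ge k$, let $r_k(k+1,t;n)$ be the least $N$ such that each red/blue coloring of the $k$-tuples of an $N$-element set has $k+1$ vertices spanning at least $t$ red $k$-tuples, or has a blue clique of size $n$.
\end{definition}

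They proved that for $2\le t\le k$ there is $C=C(k)$ with
\begin{equation}\label{upper}
r_k(k+1,t;n)\le \twr_{t-1}(n^{C})
\end{equation}
(see also \cite[Section 2]{MS20}), and conjectured that this tower has the right height. Mubayi and Suk \cite{MS20} confirmed the conjecture for $3\le t\le k-2$, and Mubayi, Suk, and Zhu \cite{MSZ} confirmed it for $t=k-1$. The purpose of this note is to give a simpler proof of the latter result, in the following stronger form.

\begin{theorem}\label{main}
For each $k\ge4$ there are $c,C>0$ such that, for all sufficiently large $n$,
\[
\twr_{k-2}(cn)< r_k(k+1,k-1;n)\le \twr_{k-2}(n^C).
\]
\end{theorem}

For $k\ge5$, the lower bound in \cite{MSZ} is $\twr_{k-2}(cn^{1/4})$. The linear term above is the one asked for in the statement of the conjecture in \cite[Conjecture 1]{MS20}. As in \cite{MSZ}, the upper bound is just (\ref{upper}). We prove the lower bound from scratch for every $k$.

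The difficulty lies in the case $k=5$. Following \cite{MSZ}, we apply the Erd\H os--Hajnal stepping-up method (see \cite{GRS}) directly to a random graph. The proof in \cite{MSZ} uses two properties of this graph and three rules for nonmonotone $5$-tuples. It checks sixteen patterns on six vertices, and it bounds blue cliques by two rounds of local extrema followed by a recursive selection. We use one property of the graph and, up to reflection, one nonmonotone rule. Monotone tuples are red when they give an induced path, and tuples of one other shape are red when they \emph{fail} to give one. Six vertices span few red tuples because subpaths of induced paths are induced. Blue cliques are small because $xyz$ and $xzw$ cannot both be induced paths.

The closest construction we know of is the one used by Du, Hu, Liu, and Wang \cite{DHLW6} to show that $r_4(6,n)\ge 2^{2^{cn}}$. Their monotone edges come from induced paths on three vertices, and one of their nonmonotone rules also asks for a pattern to fail. Describing tuples by how they split in the binary tree is a known device (see He, Nie, Wigderson, and Yu \cite{HNWY}), as is the halving procedure in Lemma~\ref{halve} (see Fan, Hu, Lin, and Lu \cite[Section 3.1]{FHLL}).

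\section{Proof of Theorem \ref{main}}

The main step is the second inequality in the next theorem.

\begin{theorem}\label{five}
There is an absolute constant $c>0$ such that for all $n\ge4$,
\[
r_4(5,3;n)>\fl{2^{cn}}\qquad\text{and}\qquad r_5(6,4;32n)>2^{\fl{2^{cn}}}.
\]
\end{theorem}

Larger $k$ are handled by a special case of a stepping-up lemma of Mubayi and Suk \cite{MS20}. We include a short proof of this case in Section~\ref{higher}.

\begin{theorem}\label{step}
If $n\ge k\ge6$, then $r_k(k+1,k-1;2kn)>2^{r_{k-1}(k,k-2;n)-1}$.
\end{theorem}

Since $r_k(k+1,t;n)$ is nondecreasing in $n$, these two theorems give the lower bound in Theorem~\ref{main} by induction on $k$. For $k=5$, shrinking $c$ and using $r_5(6,4;n)\ge n$ gives $r_5(6,4;n)>2^{2^{cn}}$ for every $n\ge5$.

\subsection{A lower bound for $r_5(6,4;n)$}

We call a sequence $x_1x_2\dots x_r$ of distinct vertices of a graph an \emph{induced path} if $x_i$ and $x_j$ are adjacent exactly when $|i-j|=1$. Our first lemma is proved by the standard argument used in \cite[Lemma 2.3(2)]{MSZ} for a different pattern.

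\begin{lemma}\label{graph}
There is $c>0$ such that for $n\ge4$ and $M=\fl{2^{cn}}$, some graph $G$ on $U=\{0,\dots,M-1\}$ has the following property: every $n$-subset of $U$ contains an induced path $x_1x_2x_3x_4$ with $x_1<x_2<x_3<x_4$.
\end{lemma}

\begin{proof}
Choose $G$ uniformly at random. In a given $n$-set, we can greedily find at least $\binom n4/\bigl(6\binom{n-2}2\bigr)=n(n-1)/72$ four-element subsets, no two sharing a pair. Each of these, listed in increasing order, is an induced path with probability $1/64$, independently of the others. So the expected number of $n$-sets without the required path is at most $2^{cn^2}(63/64)^{n(n-1)/72}$, which is less than $1$ if $c$ is small.
\end{proof}

Define a coloring $\phi$ of the $4$-tuples of $U$ by making $x_1<x_2<x_3<x_4$ red if $x_1x_2x_3x_4$ is an induced path in $G$, and blue otherwise. There is no blue clique of size $n$. Also, \emph{any five vertices span at most two red $4$-tuples.} To see this, take $x_1<\dots<x_5$ and let $f_i$ be the $4$-tuple omitting $x_i$. Consecutive terms of the cycle $f_1,f_3,f_5,f_2,f_4,f_1$ cannot both be red, since they make opposite demands on the pairs $x_2x_4$, $x_2x_4$, $x_1x_3$, $x_1x_3$, $x_3x_5$, respectively. Any three terms of a $5$-cycle include two consecutive ones. This proves the first inequality of Theorem~\ref{five}.

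\medskip

We next recall the stepping-up notation. Let $V=\{0,\dots,2^M-1\}$. For distinct $u,v\in V$, let $\delta(u,v)\in U$ be the highest position in which their binary expansions differ. For $S=\{v_1<\dots<v_r\}\subseteq V$ with $r\ge2$, put $\de i=\delta(v_i,v_{i+1})$ and $\delta(S)=(\de1,\dots,\de{r-1})$. We call $S$ \emph{increasing}, \emph{decreasing}, or \emph{monotone} if $\delta(S)$ is.

Let $d$ be the highest position in which the elements of $S$ do not all agree. The digit in position $d$ divides $S$ into an initial segment $L$ and a final segment $R$. We say that $S$ \emph{splits at level $d$} into its \emph{left part} $L$ and \emph{right part} $R$, and that $S$ has \emph{type} $(|L|,|R|)$. The following facts are immediate.

\medskip
\noindent\textbf{Property I}: The value of $\delta$ is $d$ on pairs between $L$ and $R$, and less than $d$ on pairs inside a part. So $S$ has type $(j,r-j)$ exactly when $\de j$ is the unique largest term of $\delta(S)$. A subset of $S$ meeting both $L$ and $R$ splits into its intersections with them.

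\smallskip
\noindent\textbf{Property II}: If $u<v<w$, then $\delta(u,v)\ne\delta(v,w)$, and $\delta(u,w)$ is the larger of the two. In particular, if $S$ is increasing then $\delta(v_i,v_j)=\de{j-1}$ for $i<j$, so the subsets of $S$ are increasing.

\smallskip
\noindent\textbf{Property III}: The reflection $v\mapsto 2^M-1-v$ reverses the order of $V$ and preserves $\delta(u,v)$. It exchanges left with right, and increasing with decreasing.

\medskip
Given a red/blue coloring $\phi$ of the $(k-1)$-tuples of $U$, call a $k$-tuple $e\subseteq V$ \emph{inherited} if it is monotone and the terms of $\delta(e)$ form a red tuple of $\phi$. The next two lemmas hold for any $M$, any $k\ge5$, and any such $\phi$.

\begin{lemma}\label{mono}
If any $k$ elements of $U$ span at most $k-3$ red tuples of $\phi$, then any $(k+1)$-set $X\subseteq V$ contains at most $k-2$ inherited tuples.
\end{lemma}

\begin{proof}
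If $X$ is monotone, then by Property II its $k$-subsets give the $(k-1)$-subsets of $\delta(X)$, one of them twice and the others once. So at most $(k-3)+1$ are inherited. Otherwise $X$ contains both an increasing and a decreasing triple. Any two $k$-subsets of $X$ share a triple, so the monotone ones all have the same direction. Each must omit a vertex from a fixed triple of the other direction, so there are at most $3\le k-2$ of them.
\end{proof}

Given a nonempty $S\subseteq V$, repeatedly pass to the larger part (either one in case of a tie) until one vertex remains. Read backwards, this gives the \emph{halving chain}
\[
\{v_0\}=S_0\subset S_1\subset\dots\subset S_\ell=S.
\]
Here $S_i$ splits at some level $d_i$ into $S_{i-1}$ and a \emph{block} $D_i$ with $|D_i|\le|S_{i-1}|$, and $d_1<\dots<d_\ell$. We call $D_i$ a left or right block according to which part of $S_i$ it is.

\begin{lemma}\label{halve}
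If $\phi$ has no blue clique of size $n$ and $S$ contains no inherited tuple, then $\ell\le 2n-2$.
\end{lemma}

\begin{proof}
Otherwise, by reflection, we may assume that there are $n$ right blocks. Some $k-1$ of their levels form a red tuple of $\phi$. Then $v_0$ and one vertex from each of these $k-1$ blocks form an inherited tuple.
\end{proof}

Now let $k=5$, and let $\phi$ be the coloring by induced paths. We define a coloring $\chi$ of the $5$-tuples of $V$. A tuple $e$ with $\delta(e)=(\de1,\de2,\de3,\de4)$ is red if one of the following holds, and blue otherwise.
\begin{enumerate}
\item $e$ is monotone and $\de1\de2\de3\de4$ is an induced path in $G$. That is, $e$ is inherited.
\item $\max(\de1,\de3)<\de2<\de4$ and $\de1\de2\de4$ is \emph{not} an induced path in $G$.
\item The reflection of $e$ satisfies rule 2.
\end{enumerate}
This coloring is invariant under reflection, and every red tuple has type $(4,1)$ or $(1,4)$. A red tuple of type $(4,1)$ is increasing or satisfies rule 2. Hence
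\begin{equation}\label{descent}
\text{a tuple $e$ of type $(4,1)$ is blue whenever $\delta(e)$ begins with a descent.}
\end{equation}

\medskip
\noindent\textbf{Any six vertices span at most three red tuples.}
Let $X=\{v_1<\dots<v_6\}$, let $\delta(X)=(\de1,\dots,\de5)$, and put $e_i=X\setminus\{v_i\}$. If neither part of $X$ is a single vertex, then $e_i$ can be red only when $v_i$ lies in a part of size two, so at most two tuples are red. By reflection, we may therefore assume that $X$ has type $(5,1)$. Then $\de5$ is the largest term, and $e_1,\dots,e_5$ have type $(4,1)$. We consider the type of $e_6$.

\smallskip
\textit{Case 1}: Type $(1,4)$. The tuples $e_2,e_3,e_4,e_5$ are blue by (\ref{descent}).

\smallskip
\textit{Case 2}: Type $(2,3)$. Then $e_6$ is blue, and $e_1,e_2$ are blue by (\ref{descent}).

\smallskip
\textit{Case 3}: Type $(3,2)$. Then $e_6$ is blue, and $\delta(e_4)=\delta(e_5)=(\de1,\de2,\de3,\de5)$, so we are done unless $e_4$ is red. As $\de2<\de3$, this requires that $\de1<\de2$ and that $\de1\de2\de3\de5$ is an induced path. Now $\delta(e_1)=\delta(e_2)=(\de2,\de3,\de4,\de5)$ satisfies the inequalities in rule 2, and $\de2\de3\de5$ is an induced path. So $e_1$ and $e_2$ are blue.

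\smallskip
\textit{Case 4}: Type $(4,1)$. By Lemma~\ref{mono}, we are done unless some $e_i$ satisfies rule 2. The first four vertices of this $e_i$ have type $(2,2)$, whereas for $i\le4$ they have type $(3,1)$. So $i\in\{5,6\}$ and $\max(\de1,\de3)<\de2<\de4$. Then $e_1,e_2$ are blue by (\ref{descent}), and $\delta(e_3)=(\de1,\de2,\de4,\de5)$ is increasing. If $\de1\de2\de4$ is an induced path then $e_6$ is blue, and if not then $e_3$ is blue.

\medskip
\noindent\textbf{Every blue clique has fewer than $32n$ vertices.}
Let $S$ be a blue clique, and take its halving chain. We claim that at most two right blocks have more than one vertex. Suppose that $D_h,D_i,D_j$ are three such blocks, with $h<i<j$. Since $|S_{h-1}|\ge|D_h|\ge2$, we can choose
\[
u<u'\text{ in }S_{h-1},\qquad v<v'\text{ in }D_h,\qquad w<w'\text{ in }D_i,\qquad z\in D_j.
\]
With $x=\delta(u,u')$, Property I gives
\[
\delta(\{u,u',v,v',w\})=(x,d_h,\delta(v,v'),d_i),\qquad
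\delta(\{u,u',w,w',z\})=(x,d_i,\delta(w,w'),d_j),
\]
and both sequences satisfy the inequalities in rule 2. Both tuples are blue, so $x\,d_h\,d_i$ and $x\,d_i\,d_j$ are induced paths. The first says that $x$ and $d_i$ are nonadjacent, and the second says that they are adjacent. This proves the claim.

By reflection, the claim also holds for left blocks. Thus all but at most four steps of the chain add a single vertex, and each remaining step at most doubles the size. By Lemma~\ref{halve}, $|S|\le 2^4(\ell+1)<32n$. This completes the proof of Theorem~\ref{five}. \hfill$\square$

\subsection{Stepping up to $k\ge6$}\label{higher}

\begin{proof}[Proof of Theorem \ref{step}]
Let $M=r_{k-1}(k,k-2;n)-1$, and define $U$ and $V$ as before. Take a coloring $\phi$ of the $(k-1)$-tuples of $U$ with at most $k-3$ red tuples on any $k$ vertices and no blue clique of size $n$. Color a $k$-tuple of $V$ red if it is inherited or has type $(3,k-3)$, and blue otherwise.

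Let $X\subseteq V$ have $k+1$ vertices. We show that it spans at most $k-2$ red tuples. By Lemma~\ref{mono}, we may assume that $X$ contains a tuple $e$ of type $(3,k-3)$. Every $k$-subset of $X$ contains two vertices from each part of $e$, so none is monotone, and all the red ones have type $(3,k-3)$. If $X$ has a part of size one, then only the tuple omitting that vertex can be red. Otherwise $X$ has type $(4,k-3)$ or $(3,k-2)$, and the number of red tuples is $4$ or $k-2$, respectively. Both are at most $k-2$.

Now let $S$ be a blue clique. Each block $D_i$ in its halving chain has fewer than $k-3$ vertices, as otherwise both parts of $S_i$ have at least $k-3\ge3$ vertices and $S_i$ contains a tuple of type $(3,k-3)$. By Lemma~\ref{halve}, $|S|\le1+(2n-2)(k-4)<2kn$.
\end{proof}

\section{Concluding remarks}

The upper bound of Mubayi and Suk \cite{MS20} gives $r_k(k+1,k-1;n)\le\twr_{k-2}(O(n^2\log n))$, so the correct power of $n$ in Theorem~\ref{main} lies between $1$ and $2$. They showed that it is $2$ when $k=4$. Our construction cannot go beyond $1$, because the graph in Lemma~\ref{graph} has no clique or independent set of size $n$, and so has fewer than $4^n$ vertices.

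Our argument does not settle the case $t=k$ of the Erd\H os--Hajnal conjecture. As observed in \cite{MSZ}, that case would follow from a double exponential lower bound for $r_4(5,4;n)$. A superexponential bound is proved in \cite{FHLL}.

\end{document}
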